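\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{proc}[theorem]{Procedure}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\core}{core}
\DeclareMathOperator{\bag}{bag}

\title{Isomorphism for Graphs with Small Color Classes and for $T$-graphs\\ in Matrix Multiplication Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A vertex-colored graph has multiplicity $d$ if no color is used more than $d$ times. Babai (1979) brought group theory into isomorphism testing in order to handle these graphs. We give a deterministic algorithm that computes a canonical form and the automorphism group of an $n$-vertex graph of multiplicity $d$ in time $2^{(\log d)^{O(1)}}n^\omega$, where $\omega\le 2.38$ is an exponent of matrix multiplication. The time is thus $n^{\omega+o(1)}$ even for color classes of size $\exp((\log n)^c)$, for some $c>0$. We deduce that chordal graphs of leafage $\ell$, which include $S_\ell$-graphs and $T$-graphs for trees $T$ with $\ell$ leaves, can be canonized in time $2^{\ell^{O(1)}}n^\omega$. Conversely, we reduce isomorphism for bounded multiplicity to isomorphism of posets of bounded width, with a logarithmic increase in size. It follows that $S_{24}$-graphs have Weisfeiler--Leman dimension $\Omega(n/\log n)$. In this standard model of combinatorial algorithms, that gives a negative answer to a question of A\u{g}ao\u{g}lu \c{C}a\u{g}{\i}r{\i}c{\i} and Hlin\v{e}n\'y.

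\medskip\noindent\textbf{Keywords:} isomorphism testing; canonical form; color multiplicity; chordal graph; $H$-graph; parameterized complexity
\end{abstract}

\section{Introduction}

A \emph{colored graph} is a finite graph or digraph with an integer color on every vertex. Isomorphisms must preserve the colors. The graph has \emph{multiplicity} $d$ if every color class has at most $d$ vertices. A \emph{canonical form} of an $n$-vertex graph is an isomorphic copy on $\{1,\dots,n\}$ that depends only on its isomorphism class. Computing canonical forms therefore solves the isomorphism problem.

General graphs can be tested for isomorphism and canonized in quasipolynomial time, as shown by Babai~\cite{Babai16,Babai19}. For isomorphism, Hajiaghayi and JafariRaviz~\cite{HJ} have recently reached time $n^{o(\log n)}$. For a parameter $k$, one asks for an \textbf{FPT}-time algorithm, which takes time $f(k)n^c$, and then for the best $f$ and $c$. Ye, Chu and Lin have recently obtained time $k^{O(\log k)}n^{O(1)}$ for maximum degree $k$ (see~\cite[Appendix~Z]{HJ}).

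Multiplicity was the first parameter treated by group theory. Babai's ``tower of groups''~\cite{Babai79} takes randomized time $O(n^4\log n)$ for fixed $d$, and Furst, Hopcroft and Luks~\cite{FHL} made the method deterministic. For fixed $d$, the problem is also an instance of constraint satisfaction with a Maltsev operation; see Lagerkvist~\cite{Lag} for recent work on the running time of that problem. We are not aware of a published bound $O(n^{3-\varepsilon})$ that holds for every fixed $d$. The obstacle is that the usual algorithms pass about $n$ permutations through about $n$ subgroups, and each multiplication costs $n$ steps.

For a tree $T$, a \emph{$T$-graph} is an intersection graph of subtrees of a subdivision of $T$. The star with $d$ leaves is denoted by $S_d$. A graph is \emph{chordal} if it is a $T$-graph for some $T$, and its \emph{leafage} is the least number of leaves of such a $T$. A\u{g}ao\u{g}lu \c{C}a\u{g}{\i}r{\i}c{\i} and Hlin\v{e}n\'y~\cite{AH} used the tower of groups to test isomorphism of $S_d$-graphs, with an estimated time of $d!^{O(d)}n^5$. They showed that the problem contains isomorphism of posets of width $d$, and asked whether it has a purely combinatorial \textbf{FPT}-time algorithm. Later they~\cite{AH2} and, independently, Arvind, Nedela, Ponomarenko and Zeman~\cite{ANPZ} obtained \textbf{FPT}-time for all $T$-graphs. The bound in~\cite{ANPZ} is polynomial in $n$ and $(\ell2^\ell)!$ for leafage $\ell$.

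We solve all these problems with the exponent of matrix multiplication. For multiplicity $d$ and for posets of width $d$, the dependence on $d$ is at the same time only quasipolynomial. We also show that each of these problems contains the solution of sparse linear systems.

Our algorithm represents a group by short programs that produce its elements by matrix products and local operations. Two of its ingredients come from the parallel algorithms of Luks~\cite{Luks86} and of Babai, Luks and Seress~\cite{BLS} (see also~\cite{AKV}): short normal series with semisimple factors, and making progress on all small orbits at once. The idea that refinement produces small color classes in graphs of bounded leafage is from~\cite{ANPZ}, where two-dimensional refinement leads to an auxiliary hypergraph.

\subsection{Organization of the paper}
\begin{itemize}
\item Section~\ref{sec:tools} collects the tools from linear algebra and permutation groups.
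\item Section~\ref{sec:red} reduces bounded multiplicity to posets of bounded width and to $S_d$-graphs (Theorem~\ref{thm:red}), and derives the lower bounds.
\item Section~\ref{sec:main} proves the main result, canonization in time $2^{(\log d)^{O(1)}}n^\omega$ (Theorem~\ref{thm:main}).
\item Section~\ref{sec:T} shows that prime $T$-graphs have an invariant coloring of bounded multiplicity, and canonizes all $T$-graphs (Theorem~\ref{thm:T}). No intersection representation is needed on the input.
\end{itemize}

\section{Matrices and permutation groups}\label{sec:tools}

All algorithms are deterministic and run on a word RAM. Logarithms are binary and $d\ge2$. Fix a constant $2<\omega\le3$ such that $n\times n$ matrices over any prime field can be multiplied with $O(n^\omega)$ field operations. One may take $\omega=2.38$~\cite{CW}.

\begin{prop}[Ibarra, Moran and Hui~\cite{IMH}]\label{prop:lin}
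For a matrix with at most $n$ rows and columns, $O(n^\omega)$ field operations suffice to find the rows that are not spanned by earlier rows, a basis of the kernel, and a right inverse if the rows are independent.
\end{prop}

Groups act on the right and are given by generators. Elements of a quotient group are stored as coset representatives.

\begin{prop}[\cite{FHL,KL,Ronyai}; see also~\cite{Seress}]\label{prop:perm}
For permutation groups and their quotients, the following can be computed in polynomial time:
\begin{itemize}
\item order, constructive membership, the derived subgroup, and a generating set whose size is polynomial in the degree;
\item the intersection $H\cap U$ and a factorization of any element of $HU$, when $H$ normalizes $U$;
\item a chief series through a given chain of normal subgroups, and the simple direct factors and the centralizer of each chief factor;
\item images, preimages and kernels for homomorphisms specified on generators.
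\end{itemize}
\end{prop}

We apply this proposition, usually without mention, only to groups of degree $d^{O(1)}$. The next result is Babai's theorem for strings, applied to the action on ordered pairs.

\begin{theorem}[Babai~\cite{Babai16,Babai19}]\label{thm:babai}
Given generators of a group $D$ of degree $k$ and a digraph $x$ on its domain, one can compute in time $2^{(\log k)^{O(1)}}$ the stabilizer of $x$ in $D$, and an element $g\in D$ such that $x^g$ depends only on the orbit $x^D$ and the given generators.
\end{theorem}

Call a group \emph{semisimple} if it is a direct product of simple groups, abelian ones included. The following fact is known from~\cite{BLS}. We give a proof of the form that we need.

\begin{lemma}\label{lem:series}
There is $L=L(d)=O(\log^3d)$ such that every group $E$ of degree at most $d$ has a normal series $E=E_1\ge\dots\ge E_{L+1}=1$, computable in polynomial time, in which $E_j/E_{j+1}$ is a direct product of groups of prime order for odd $j$, and of nonabelian simple groups for even $j$. Trivial factors are allowed.
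\end{lemma}

\begin{proof}
Let $R(E)$ be the intersection of the maximal normal subgroups of $E$, that is, the least normal subgroup with a semisimple quotient. It can be computed in polynomial time. Indeed, the maximal normal subgroups with nonabelian quotient are among the centralizers of the factors of a chief series. The others intersect in the group generated by the derived subgroup and the $e$-th powers of the generators, where $e$ is the product of the primes up to $d$.

Let $r(E)$ be the least $t$ with $R^t(E)=1$. The operator $R$ commutes with epimorphisms, so $r$ of a subdirect product is the maximum of $r$ over its projections. If $U\trianglelefteq E$, then $R(U)\trianglelefteq R(E)$, and iterating this gives $r(E)\le r(E/U)+r(U)$.

A primitive group $P$ of degree at most $d$ has a semisimple socle of index $d^{O(\log d)}$, by Cameron's theorem~\cite{Cameron}. Hence $r(P)=O(\log^2d)$. A transitive group acts primitively on a system of maximal blocks, and the orbits of the kernel have size at most $d/2$. Induction gives $r(E)=O(\log^3d)$. Finally, split each factor $R^t(E)/R^{t+1}(E)$ into its abelian and nonabelian parts, and pad the series with trivial factors.
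\end{proof}

\section{Reduction to posets of bounded width from bounded multiplicity}\label{sec:red}

Coloring a poset of width $d$ by its levels gives a digraph of multiplicity $d$. In this section we give a reduction in the opposite direction. Its use of sorting is related to the track layouts of subdivisions of Dujmovi\'c and Wood~\cite{DW}.

Let $X$ be an undirected colored graph. Its \emph{links} are the pairs of color classes that are equal or joined by an edge. Its \emph{skeleton} consists of the colors, the class sizes and the links. Graphs with different skeletons are not isomorphic.

For a poset $P$, let $G(P)$ consist of a clique on $P$ and two extra vertices, together with a new vertex for each $p\in P$ whose neighborhood is $\{q:q\le p\}$. By~\cite[Section~4]{AH}, $G(P)$ is an $S_w$-graph if $P$ has width at most $w$, and $G(P)\simeq G(P')$ if and only if $P\simeq P'$.

\begin{theorem}\label{thm:red}
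From a graph $X$ of multiplicity $d$ with $m\ge2$ links one can construct a poset $P(X)$ of width at most $6d$ with $O(dm\log m)$ elements, in time quadratic in this number. If $X$ and $X'$ have the same skeleton, then:
\begin{itemize}
\item[a)] $X\simeq X'$ if and only if $P(X)\simeq P(X')$;
\item[b)] if the $k$-dimensional Weisfeiler--Leman algorithm does not distinguish $X$ from $X'$, then it distinguishes neither $P(X)$ from $P(X')$ nor $G(P(X))$ from $G(P(X'))$.
\end{itemize}
\end{theorem}

\begin{proof}
Give link number $e\in\{0,\dots,m-1\}$ two \emph{ports} $2e$ and $2e+1$, one attached to each of its two classes. Let list $0$ contain all ports, sorted by class. For $t=1,\dots,r=\lceil\log 2m\rceil$, obtain list $t$ by stably sorting list $t-1$ by the $t$-th least significant bit. Then list $r$ is in numerical order.

A \emph{slot} is a pair $(t,p)$ of a list number and a port, and it carries a copy of the class of $p$. Order the slots by $t$, and then by position in list $t$. Define three partial maps on slots.
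\begin{itemize}
\item $\mu_1$ and $\mu_2$ send $(t-1,p)$ to $(t,p)$ when the $t$-th bit of $p$ is $0$ and $1$, respectively.
\item $\mu_3$ sends a slot to the next slot. It is defined on $(0,p)$ when the next port of list $0$ has the same class, and on $(r,p)$ when $p$ is even.
\end{itemize}
All three maps are strictly increasing. Equip each pair $(s,\mu_a(s))$ with a relation between the two copies of classes. For $\mu_3$ within list $r$ this is adjacency in $X$, and otherwise it is equality. All slots of one class are connected through equality relations.

The poset has six \emph{tracks} $A_1,A_2,A_3,B_1,B_2,B_3$. Each track has one \emph{block} for each slot, namely an antichain copy of its class, and earlier blocks of a track lie entirely below later ones. To the pair $(A_a,B_b)$ assign the map $\nu=\mu_a$ with its relations if $a=b$, and otherwise the identity map $\nu$ with equality relations. For $x$ in block $s$ of $A_a$ and $y$ in block $s'$ of $B_b$, put $x<y$ if
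\begin{itemize}
\item[(i)] $s'=\nu(s)$ and $x,y$ are related, or
\item[(ii)] some $u$ in the domain of $\nu$ satisfies $s\le u$, $\nu(u)\le s'$ and $(u,\nu(u))\ne(s,s')$.
\end{itemize}
Rule (ii) makes this relation transitive. It never applies when $s'=\nu(s)$, because $\nu$ is strictly increasing. Let $M$ be the size of a track. Add a chain of $aM$ elements below $A_a$ and a chain of $bM$ elements above $B_b$, and take the transitive closure. Each padded track has width at most $d$, which gives the bounds on width and size.

a) An isomorphism $X\to X'$ clearly induces one of the posets. Conversely, the padded track $A_a$ consists of the elements whose only minimal lower bound is the bottom of its chain. The three padded tracks $A_a$ have different sizes, so a poset isomorphism preserves each of them. Dually it preserves each padded $B_b$, and hence it preserves every block. By (i), the equality relations force it to act in the same way on all copies of a class. The adjacency relations then make this action an isomorphism $X\to X'$.

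b) The algorithm fails to distinguish two structures exactly when Duplicator wins the bijective $(k+1)$-pebble game on them~\cite{CFI,Hella}. Every element of $P(X)$ or $G(P(X))$ is either a bare tag or a tagged copy of a vertex of $X$, and the tags depend only on the skeleton. The relations between two elements are determined by their tags and by equality and adjacency of the underlying vertices. Duplicator's winning bijections for $X,X'$ preserve colors, so she wins by applying them under every tag.
\end{proof}

\begin{cor}\label{cor:WL}
For infinitely many $n$, there are nonisomorphic $n$-vertex $S_{24}$-graphs that the Weisfeiler--Leman algorithm distinguishes only in dimension $\Omega(n/\log n)$. The same holds for posets of width at most $24$.
\end{cor}

\begin{proof}
For every $k$, Cai, F\"urer and Immerman~\cite{CFI} construct two nonisomorphic graphs with $O(k)$ vertices, maximum degree $3$, multiplicity $4$ and the same skeleton, which are not distinguished in dimension $k$. Apply Theorem~\ref{thm:red}.
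\end{proof}

\begin{cor}\label{cor:lin}
If isomorphism of $S_{24}$-graphs can be tested in time $O(n^c)$ with $c\ge2$, then solvability of a linear system over $\mathbb F_2$ with $s$ nonzero coefficients can be decided in time $O((s\log s)^c)$.
\end{cor}

\begin{proof}
Using auxiliary variables, assume that the system $Ax=b$ has $O(s)$ equations with one to three variables each. Let $X_b$ have a class $\{0,1\}$ for each variable and a class of satisfying assignments for each equation. Join each assignment to its values. The graphs $X_0$ and $X_b$ have multiplicity $4$ and the same skeleton. An isomorphism $X_0\to X_b$ adds some vector $x$ to the variables, and a vector $x$ arises in this way exactly when $Ax=b$. Apply Theorem~\ref{thm:red}.
\end{proof}

\section{Canonization of colored graphs, parameterized by the multiplicity}\label{sec:main}

Order the color classes by color, and identify each class $C_v$ with a standard set of its size in an arbitrary way. Put $\Gamma=\prod_v\Sym(C_v)$. In this section a \emph{link} $i$ is any pair of classes, possibly equal. We write $\pi_i$ for the restriction of $\Gamma$ to their union, and $x_i$ for the induced digraph on it. Our task is to choose a representative of the $\Gamma$-orbit of $(x_i)_i$.

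Until Theorem~\ref{thm:main} we consider only a given set $I$ of links, and $m$ bounds both $|I|$ and the number of classes. Put $\lambda=\lceil\log((2d)!)\rceil$, so that $\log|\pi_i(\Gamma)|\le\lambda$ and $\log|\Gamma|\le\lambda m$. Let $L$ be as in Lemma~\ref{lem:series}.

The algorithm shrinks a group $K\le\Gamma$ in at most $\lambda$ rounds. Each round makes a \emph{sweep}, which shrinks $\pi_i(K)$ for all unfinished links at once. A sweep needs a suitable description of $K$ by programs, and may destroy that description. We therefore rebuild it from the projections of $K$ before every round. This keeps the number of layers equal to $L$, which is the reason for the quasipolynomial bound.

\subsection{Programs and towers}

A \emph{program} is a straight-line program with two kinds of gates. A \emph{local gate} runs a routine that uses $d^{O(1)}$ time, input bits and stored data. A \emph{linear gate} applies a stored homomorphism between two direct products of at most $\lambda m$ groups $\mathbb Z_p$, for primes $p\le d$. It is given by one matrix for each prime.

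A program has \emph{weight} $w$ if it has at most $w$ linear gates and at most $w\lambda m$ local gates. On a batch of inputs, a linear gate is evaluated by matrix multiplication. Hence
\begin{equation}\label{eq:batch}
\text{a program of weight $w$ can be run on $d^{O(1)}m$ inputs in time $w\,d^{O(1)}m^\omega$.}
\end{equation}

A \emph{small group} is a quotient of a permutation group of degree at most $\lambda d$. A \emph{tower} for $K\le\Gamma$ consists of:
\begin{itemize}
\item a series $K=K_1\ge\dots\ge K_{L+1}=1$ of normal subgroups of $K$;
\item an identification of each \emph{layer} $K_j/K_{j+1}$ with a direct product of nontrivial small groups;
\item for each $j$, a program $s_j$, called a \emph{section}, that maps every element of layer $j$ to a member of the corresponding coset of $K_{j+1}$.
\end{itemize}
Only the small groups and the sections are stored. There are at most $\lambda m$ small groups in total. The weight of the tower is the largest weight of a section.

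A layer is \emph{plain} if its factors are all groups $\mathbb Z_p$, or are all nonabelian simple quotients of groups of degree at most $d$. A tower is plain if all its layers are.

Running the sections on generators of the small groups gives $d^{O(1)}m$ generators for each $K_j$. By~\eqref{eq:batch}, a tower of weight $w$ thus yields all groups $\pi_i(K_j)$ in time $w\,d^{O(1)}m^\omega$.

\subsection{Cutting one layer}

Suppose that $K$ has a tower of weight $w$ in which the layer $V=K_j/K_{j+1}$ is plain. Let $A\subseteq I$. For each $i\in A$ put $D_i=\pi_i(K)$, and suppose we are given $H_i\le D_i$ and $U_i\trianglelefteq D_i$ such that
\begin{equation}\label{eq:max}
\begin{gathered}
\pi_i(K_{j+1})\le U_i<\pi_i(K_j),\qquad H_iU_i\ne D_i,\\
H_iU=D_i\quad\text{whenever } U\trianglelefteq D_i \text{ and } U_i<U\le\pi_i(K_j).
\end{gathered}
\end{equation}
Let $\Delta_i$ be the set of right cosets of $H_iU_i$ in $D_i$, and let $o_i$ be the trivial coset. We never list $\Delta_i$; its points are stored as representatives.

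The layer $V$ acts on $\Delta_i$ through the epimorphism $\varphi_i\colon V\to Q_i=\pi_i(K_j)/U_i$. By~\eqref{eq:max}, every nontrivial subgroup of $Q_i$ that is normal in $D_i/U_i$ is transitive on $\Delta_i$. Since $|\Delta_i|>1$, the action of $Q_i$ is faithful. For $J\subseteq A$, write $\Delta_J=\prod_{i\in J}\Delta_i$ and $o_J=(o_i)_{i\in J}$.

\begin{lemma}\label{lem:layer}
In time $w\,d^{O(1)}m^\omega$ one can compute a set $J\subseteq A$, and the stabilizer $W$ of $o_J$ in $V$, with the following properties.
\begin{itemize}
\item[a)] $V$ is transitive on $\Delta_J$. A program $\tau$ of weight $O(1)$ maps each $\delta\in\Delta_J$ to an element of $V$ that moves $\delta$ to $o_J$.
\item[b)] $W$ is given as a direct product of small groups, with a program of weight $O(1)$ for the inclusion $W\to V$. If $V$ is abelian, then $W$ is plain. Otherwise each factor of $W$ is a simple factor of $V$, or is the projection of $W$ to a minimal normal subgroup $M\le V$ of $K/K_{j+1}$.
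\item[c)] For every $i\in A$, the group $\varphi_i(W)$ contains no nontrivial normal subgroup of $D_i/U_i$.
\end{itemize}
\end{lemma}

\begin{proof}
Running $s_j$ on the generators of $V$ specifies all the maps $\varphi_i$ within the time bound.

\emph{Suppose that $V$ is abelian.} Then $Q_i$ is abelian and transitive, hence regular. It is therefore a minimal normal subgroup of $D_i/U_i$, and so a vector space over a prime field.

Scan $A$ in order. Let $Z$ be the intersection of the kernels of the maps preceding $\varphi_i$. Since $Z$ is normal in $K/K_{j+1}$, its image $\varphi_i(Z)$ is trivial or equal to $Q_i$. Put $i$ into $J$ in the latter case. By induction, $\varphi_J=(\varphi_i)_{i\in J}$ maps $V$ onto $\prod_{i\in J}Q_i$, and its kernel is $\bigcap_{i\in A}\ker\varphi_i$. By regularity this kernel is $W$, which proves c).

To compute $J$, stack the matrices of the maps $\varphi_i$, separately for each prime. Then $i\in J$ exactly when some row of $\varphi_i$ is not spanned by earlier rows. Proposition~\ref{prop:lin} gives $J$, a basis of $W$, and a right inverse of $\varphi_J$. The program $\tau$ finds locally the element of $Q_i$ that moves $\delta_i$ to $o_i$, for each $i\in J$, and then applies the right inverse.

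\emph{Suppose that $V$ is nonabelian.} It is a direct product of minimal normal subgroups of $K/K_{j+1}$. Each $\varphi_i$ kills some of them, and maps the others isomorphically onto the minimal normal subgroups of $D_i/U_i$ inside $Q_i$. In particular, a subgroup that is not killed has at most $\lambda$ simple factors, and it can be identified from $\varphi_i$.

The images are transitive and commute with each other. Two commuting transitive groups are both regular, and each is the centralizer of the other. Thus either one or two subgroups survive under $\varphi_i$. Form a multigraph whose nodes are the subgroups that survive for some $i$, and in which each $i\in A$ is a loop or an edge accordingly.

In each component choose a spanning tree and a root. If the component has a loop, choose one loop and take its node as the root. Let $J$ consist of the tree edges and the chosen loops.

To move $\delta$ to $o_J$, first choose an element of each root that moves the coordinate of the chosen loop correctly, if there is one. Then proceed down the trees. By regularity, the element at a parent determines a unique element at the child for which the coordinate of their edge is moved correctly. Each choice is one local gate, which proves a).

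The same propagation with $\delta=o_J$ describes $W$. It is the direct product of the simple factors lying in no node and of one group $R$ for each component. Here $R$ is the root $M$ itself if there is no loop, and a point stabilizer in $M$ otherwise. This proves b).

Propagation can start at any node, so $R$ projects injectively to every node of its component. By regularity, all these nodes have order $|M|$. Let $i$ belong to the component. A nontrivial normal subgroup of $D_i/U_i$ inside $Q_i$ contains the image of a node incident with $i$. If the component has a loop, then $|\varphi_i(W)|\le|R|<|M|$, so $\varphi_i(W)$ contains no such image. Otherwise $i$ is an edge, and $\varphi_i(W)$ projects injectively to both of its nodes, so it contains neither. This proves c).
\end{proof}

\subsection{Sweeping and rebuilding a tower}

\begin{lemma}[Sweep]\label{lem:sweep}
Let $K$ have a plain tower with sections of weights $w_1,\dots,w_L$. Let $A\subseteq I$, and let a proper subgroup $H_i<D_i=\pi_i(K)$ be given for each $i\in A$. One can compute $J\subseteq A$, subgroups $H_i\le H_i^*<D_i$ for $i\in J$, and a tower with series $(K'\cap K_j)_j$ for
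\[
K'=\{g\in K:\ \pi_i(g)\in H_i^*\text{ for all }i\in J\},
\]
such that the following hold.
\begin{itemize}
\item[a)] Given any $g_i\in D_i$ for $i\in J$, one can find $g\in K$ with $g_i\pi_i(g)\in H_i^*$ for all $i\in J$. In particular, $|K:K'|\ge2^{|J|}$.
\item[b)] $\pi_i(K')\ne D_i$ for every $i\in A$.
\item[c)] The new sections have weights $w'_h\ge w_h$ with $w'_h\le w_h+O(L)+\sum_{j>h}w'_j$.
\end{itemize}
The time, including one application of a), is $(\max_h w_h')\,d^{O(1)}m^\omega$.
\end{lemma}

\begin{proof}
We process $j=L,L-1,\dots,1$. In this proof $K$ and $K_j$ denote the current groups, while $D_i$ keeps its initial value. Call $i\in A$ \emph{alive} if $\pi_i(K)=D_i$. We maintain that before step $j$, the layers $1,\dots,j$ are unchanged and every alive link satisfies $H_i\pi_i(K_{j+1})\ne D_i$. This is true for $j=L$.

Let $A_j$ be the set of alive links with $H_i\pi_i(K_j)=D_i$. For $i\in A_j$ we find a group $U_i$ satisfying~\eqref{eq:max}.
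\begin{itemize}
\item If layer $j$ is abelian, then $H_i\pi_i(K_{j+1})\cap\pi_i(K_j)$ is normal in $D_i$ and proper in $\pi_i(K_j)$. Take a chief series of $D_i$ through these two groups, and let $U_i$ be the term just below $\pi_i(K_j)$. Then $H_iU_i\cap\pi_i(K_j)=U_i$, so $H_iU_i\ne D_i$.
\item Otherwise $\pi_i(K_j)/\pi_i(K_{j+1})$ is a product of nonabelian minimal normal subgroups, and its $D_i$-invariant subgroups are the subproducts. Add these factors to $\pi_i(K_{j+1})$ greedily, as long as the product with $H_i$ stays proper.
\end{itemize}

Apply Lemma~\ref{lem:layer} to $A_j$, obtaining $J_j$, $W$ and $\tau$. Put $H_i^*=H_iU_i$ for $i\in J_j$, and replace $K$ by the stabilizer of $o=o_{J_j}$.

The subgroups $K_h$ with $h>j$ do not change. Layer $j$ becomes $W$, and its section is the inclusion followed by $s_j$. Since the old $K_j$ is transitive on $\Delta_{J_j}$, each layer $h<j$ stays the same. Its new section, written in terms of the old sections, is
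\[
v\ \longmapsto\ g\cdot s_j\bigl(\tau(o^g)\bigr),\qquad\text{where } g=s_h(v).
\]
This element fixes $o$ and lies in the same coset of the old $K_{h+1}$ as $g$. The step adds one copy of $s_j$ and weight $O(1)$ to each section $h<j$, and weight $O(1)$ to section $j$. Summing over the steps gives c).

Suppose that $i\in A_j$ is still alive. The new $K_j$ is normal in the new $K$, so $\varphi_i(W)$ is normal in $D_i/U_i$. It is trivial by Lemma~\ref{lem:layer}c). Thus $H_i\pi_i(K_j)\le H_iU_i\ne D_i$. Alive links outside $A_j$ already satisfied $H_i\pi_i(K_j)\ne D_i$, so the invariant is maintained. After step $1$ an alive link would satisfy $H_iD_i\ne D_i$. Hence none is alive, which proves b).

Let $J$ be the union of the sets $J_j$. They are disjoint, since a link in $J_j$ is not alive after step $j$. For a), use the programs $s_j\circ\tau$ of steps $L,\dots,1$ in turn. Each moves the current cosets indexed by $J_j$ to the trivial cosets, and fixes those treated earlier.
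\end{proof}

Call $K\le\Gamma$ \emph{local} if $K=\{g\in\Gamma:\pi_i(g)\in\pi_i(K)\text{ for all }i\in I\}$.

\begin{lemma}[Rebuilding]\label{lem:rebuild}
Given $d^{O(1)}m$ generators of a local group $K$, one can compute a plain tower for $K$ of weight $2^{O(\log^4d)}$ in time $2^{O(\log^4d)}m^\omega$.
\end{lemma}

\begin{proof}
Let $E^v$ be the group induced by $K$ on $C_v$. The series of Lemma~\ref{lem:series} give a plain tower of weight $O(1)$ for $F=\prod_vE^v$, with $F_j=\prod_vE^v_j$.

While the set $A=\{i:\pi_i(F)\ne\pi_i(K)\}$ is nonempty, apply Lemma~\ref{lem:sweep} to $F$ with $H_i=\pi_i(K)$, and replace $F$ by the result. We always have $K\le F$. Every sweep at least halves $|\pi_i(F)|$ for each $i\in A$. After at most $\lambda$ sweeps the set $A$ is empty, and then $F=K$ because $K$ is local.

We must check that the tower stays plain. Consider a step that replaces a nonabelian layer $V=F_j/F_{j+1}$ by $W$, and let $R$ be the projection of $W$ to a subgroup $M$ as in Lemma~\ref{lem:layer}b). Since $F_j=F\cap\prod_vE^v_j$ throughout, $V$ embeds in $\prod_vE^v_j/E^v_{j+1}$. By minimality, $M$ is mapped injectively to one of these factors, say the one indexed by $v$. It is a direct factor of the image of $V$ there.

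Both before and after the step, $F$ contains $K$ and so induces all of $E^v$. The image of $W$ is therefore normal in $E^v/E^v_{j+1}$. Consequently $R$ is normalized by the group $F$ from before the step. Thus $R=1$ or $R=M$, and $W$ is plain.

Let $b_h$ be the largest weight of section $h$ during the process. Lemma~\ref{lem:sweep}c) gives
\[
b_h\le O(1)+\lambda\Bigl(O(L)+\sum_{j>h}b_j\Bigr).
\]
By downward induction, $b_h\le O(\lambda L)^{L-h+1}=2^{O(\log^4d)}$. The time bound follows.
\end{proof}

\subsection{The complete algorithm}

\begin{proc}\label{proc:main}
Given $x=(x_i)_{i\in I}$, start with $K=\Gamma$, $\gamma=1$, $y=x$ and $I_0=\emptyset$. Repeat the following steps.
\begin{enumerate}
\item For each $i\in I$, let $D_i=\pi_i(K)$. By Theorem~\ref{thm:babai}, find the canonical representative $z_i$ of $y_i^{D_i}$ and an element $g_i\in D_i$ with $y_i=z_i^{g_i}$. Then compute the stabilizer $H_i$ of $z_i$ in $D_i$ from $z_i$ and $D_i$.
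\item Let $A=\{i:H_i\ne D_i\}$. If $A$ is empty, stop.
\item Build a plain tower for $K$ by Lemma~\ref{lem:rebuild}, and apply Lemma~\ref{lem:sweep}. Obtain $J$, $K'$, and an element $g\in K$ with $g_i\pi_i(g)\in H_i^*$ for all $i\in J$.
\item Replace $(K,\gamma,y,I_0)$ by $(K',\gamma g,y^g,I_0\cup J)$. Compute generators of the new $K$ from its tower, and discard the tower.
\end{enumerate}
\end{proc}

\begin{lemma}\label{lem:sparse}
Procedure~\ref{proc:main} takes time $2^{(\log d)^{O(1)}}m^\omega$. At its end, $y=x^\gamma$ and $I_0$ depend only on the orbit $x^\Gamma$, and $K$ is the stabilizer of $y$. Moreover, $|I_0|\le\log|\Gamma|$, and $(x_i)_{i\in I_0}$ has the same stabilizer in $\Gamma$ as $x$.
\end{lemma}

\begin{proof}
We maintain three invariants:
\begin{itemize}
\item[(i)] $K$ is local;
\item[(ii)] the generators of $K$, the set $I_0$ and the orbit $y^K$ depend only on $x^\Gamma$;
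\item[(iii)] every element of $\Gamma$ that fixes $y_i$ for all $i\in I_0$ lies in $K$.
\end{itemize}
They hold initially, and the definition of $K'$ preserves (i).

By (ii), the objects $D_i,z_i,H_i$ depend only on $x^\Gamma$. Hence so do the tower, the set $J$, the groups $H_i^*$ and the generators of $K'$. Since $H_i\le H_i^*$, the set $z_i^{H_i^*}$ is a block for the action of $D_i$ on $z_i^{D_i}$, and its stabilizer is $H_i^*$. Therefore
\[
\{y'\in y^K:\ y'_i\in z_i^{H_i^*}\text{ for all }i\in J\}
\]
is a single $K'$-orbit, and it contains $y^g$. This proves (ii).

An element that fixes $y^g$ on the old $I_0$ lies in $g^{-1}Kg=K$. If it also fixes $y^g$ on $J$, then it stabilizes these blocks and so lies in $K'$. This proves (iii).

A link outside $A$ never returns to $A$, and each round shrinks $D_i$ for all $i\in A$. So there are at most $\lambda$ full rounds, which gives the time bound. At the end $y^K=\{y\}$, so $y$ depends only on $x^\Gamma$ by (ii). By (iii), both $y$ and $(y_i)_{i\in I_0}$ have stabilizer $K$. Conjugating by $\gamma^{-1}$ gives the claim for $x$. Finally, $|\Gamma:K|\ge2^{|I_0|}$ by Lemma~\ref{lem:sweep}a).
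\end{proof}

A graph may have quadratically many links. We remove most of them by a recursion in the spirit of sparsification~\cite{EGIN}.

\begin{theorem}\label{thm:main}
A canonical form of an $n$-vertex graph or digraph of multiplicity $d$, an isomorphism to this form, and generators of the automorphism group can be computed in time $2^{(\log d)^{O(1)}}n^\omega$.
\end{theorem}

\begin{proof}
Since $\omega>2$, there is a constant $k$ with $k^2(4/k)^\omega\le1/2$. For a set $Y$ of classes we compute a set $I(Y)$ of at most $\lambda|Y|$ links within $Y$. It will depend only on the isomorphism class of the input. In $\prod_{v\in Y}\Sym(C_v)$, the digraphs on these links will have the same common stabilizer as the digraphs on all links within $Y$.

If $|Y|\le k$, let $I$ contain all links within $Y$. Otherwise split $Y$ into $k$ consecutive parts $Y_1,\dots,Y_k$ of nearly equal size, and compute $I=\bigcup_{a<b}I(Y_a\cup Y_b)$ recursively. Every link lies within some $Y_a\cup Y_b$, so $I$ has the required stabilizer. It is isomorphism-invariant and $|I|\le k\lambda|Y|$. Run Procedure~\ref{proc:main} on $I$ with $m=k\lambda|Y|$, and let $I(Y)=I_0$. By Lemma~\ref{lem:sparse}, this set is as required.

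The time $t(N)$ for $N$ classes satisfies
\[
t(N)\le k^2\,t(4N/k)+2^{(\log d)^{O(1)}}N^\omega ,
\]
so $t(N)=2^{(\log d)^{O(1)}}N^\omega$ by the choice of $k$.

Let $I$, $\gamma$ and $K$ come from the top call, for an input graph $X$. Then $K$ is the automorphism group of $X^\gamma$. For an isomorphic input $X'$, the graphs $X^\gamma$ and $X'^{\gamma'}$ lie in one $\Gamma$-orbit and agree on $I$. An element carrying the first to the second fixes $X^\gamma$ on $I$, and hence fixes all of $X^\gamma$. The two graphs are thus equal, and $X^\gamma$ is a canonical form.
\end{proof}

\begin{cor}
Posets with $n$ elements and width $d$ can be canonized in time $2^{(\log d)^{O(1)}}n^\omega$.
\end{cor}

\begin{proof}
Color the elements by their levels, which takes time $O(n^2)$, and apply Theorem~\ref{thm:main}.
\end{proof}

\section{Isomorphism of $T$-graphs in matrix multiplication time}\label{sec:T}

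For a vertex set $D$, let $N(D)$ be the set of its neighbors outside $D$. A vertex is \emph{complete} to $D$ if it is adjacent to every vertex of $D$. The set $D$ is a \emph{module} if all vertices of $N(D)$ are complete to it. A graph with at least four vertices is \emph{prime} if no proper subset of two or more vertices is a module. Prime graphs are connected.

We show that prime graphs of bounded leafage have an invariant coloring of bounded multiplicity. Throughout, $\ell\ge2$.

\subsection{An invariant decomposition}

\begin{lemma}\label{lem:pieces}
For a connected chordal graph $G$ one can compute, in time $O(n^2)$, an isomorphism-invariant rooted tree of vertex sets, called \emph{pieces}, with the following properties.
\begin{itemize}
\item[a)] The root is $V(G)$. Each piece $D$ has a nonempty subset $\core(D)$, and its children are the components of $G[D\setminus\core(D)]$.
\item[b)] The set $\bag(D)=\core(D)\cup N(D)$ is a clique.
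\item[c)] No piece $D$ has exactly one \emph{full} child, that is, a child $D'$ with $N(D')=\bag(D)$.
\end{itemize}
\end{lemma}

\begin{proof}
A vertex is simplicial if its neighborhood is a clique, and every nonempty chordal graph has one. Repeatedly delete all simplicial vertices. The \emph{rank} of a vertex is the round in which it is deleted.

To compute the ranks, maintain a clique tree~\cite{BP}, the sizes of its cliques and separators, and the number of cliques containing each vertex. A vertex is simplicial exactly when this number is $1$. After each round, contract the tree edges whose separator equals an incident clique. Each round and each contraction costs $O(n)$, so the total is $O(n^2)$.

As pieces, take the components of the subgraphs induced by the vertices of rank at most $t$, for all $t$. The core of a piece consists of its vertices of largest rank. This gives a).

Let $u\in\core(D)$ and $v\in\bag(D)\setminus\{u\}$, and take a shortest $u$--$v$ path with interior in $D$. An interior vertex of least rank would have two nonadjacent neighbors at the time of its deletion. So there is no interior vertex, and $u,v$ are adjacent. All of $\bag(D)$ is still present when $u$ is deleted, which proves b).

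For c), work from the root downwards. While a piece $D$ has a unique full child $D'$, add $\core(D')$ to $\core(D)$ and replace $D'$ by its children. The new bag is $\bag(D')$, so a) and b) are preserved. Each such change costs $O(n)$.
\end{proof}

The \emph{depth} of a vertex is the depth of the piece whose core contains it. A vertex of $N(D)$ always lies in the core of a proper ancestor of $D$.

For the analysis only, fix a representation of $G$ by subtrees $T_v$ of a tree $T$ with at most $\ell$ leaves. Subdivide every edge of $T$ once, and put the new node into $T_v$ exactly when both of its neighbors are in $T_v$. The tree has at most $\ell-2$ \emph{branching} nodes, meaning nodes of degree at least three. For a piece $D$, the union $T_D=\bigcup_{v\in D}T_v$ is a subtree. Distinct pieces of the same depth have disjoint subtrees.

\begin{lemma}\label{lem:z}
For every piece $D$ there is a node $z(D)$ that lies in $T_v$ for all $v\in\bag(D)$, and in $T_{D'}$ for no child $D'$.
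\end{lemma}

\begin{proof}
If $D$ has no full child, take any common node of the subtrees of $\bag(D)$. One exists by the Helly property, and a child covering it would be full.

Otherwise $D$ has two full children $D'$ and $D''$. Every subtree of $\bag(D)$ contains the path from $T_{D'}$ to $T_{D''}$. Take the first node of this path outside $T_{D'}$. It is a subdivision node, so any child covering it would meet $T_{D'}$.
\end{proof}

\subsection{Bounding the multiplicity}

Form a structure whose elements are the vertices and the pieces. Color pieces by depth, and vertices by depth and input color, keeping the two kinds apart. Use four binary relations: parent and child; $v\in\core(D)$; $v\in N(D)$; and $v$ is complete to $D$.

Canonical color refinement~\cite{BBG} computes, in time $O(n^2\log n)$, an isomorphism-invariant refinement of this coloring that is \emph{stable}. This means that elements of the same color are related to equally many elements of each color, in each relation and direction. From now on, colors are the stable colors.

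\begin{lemma}\label{lem:children}
Let $G$ be prime, and let $D$ be a piece.
\begin{itemize}
\item[a)] $D$ has at most $2\ell$ children of any one color.
\item[b)] If $D$ is not the root and $T_D$ has no branching node, then its children have distinct colors.
\end{itemize}
\end{lemma}

\begin{proof}
a) Root $T$ at $z(D)$, and cover it by at most $\ell$ paths from the root to the leaves. At most $\ell-2$ children contain a branching node. The subtree of any other child lies within one of the paths.

Suppose that two such children $D',D''$ have the same color and lie on the same path, with $D'$ nearer to the root. The subtree of each vertex of $N(D'')$ contains $z(D)$ and meets $T_{D''}$, so this vertex is complete to $D'$. By stability, $|N(D')|=|N(D'')|$. Thus the two neighborhoods are equal and complete to $D'$, and by stability also to $D''$. Then $D'\cup D''$ is a module, a contradiction. This proves a).

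b) Here $T_D$ is a path, and each child lies to the left or to the right of $z(D)$. By the preceding paragraph, children of the same color lie on opposite sides. They therefore come in pairs. Suppose that the union $Y$ of all paired children is nonempty.

Let $D^+$ be the parent of $D$. The node $z(D^+)$ lies outside $T_D$, say beyond its left end. The subtree of every vertex of $N(D)$ contains both $z(D^+)$ and $z(D)$. So $N(D)$ is complete to all left children. Counting the vertices of smaller depth than $D$ that are complete to a child, we see that $N(D)$ is also complete to their partners. Hence $N(D)$ is complete to $Y$.

Let $U$ be the set of vertices of $\core(D)$ that are not complete to $Y$. Let $Z$ be the union of all children from the leftmost paired child to the rightmost one, inclusive. We claim that no $u\in U$ has a neighbor in a child $O$ outside $Z$.

Otherwise, let $E$ be the set of vertices of $\core(D)$ with the color of $u$. By stability, each vertex of $E$ has a neighbor in a piece with the color of $O$. By its depth this piece is a child of $D$, and since $O$ is unpaired, it is $O$. Thus $E$ is complete to all paired children on the side of $O$. Any vertex with the color of $u$ that is complete to a child of $D$ lies in $E$. By stability, $E$ is therefore complete to the partners as well. This contradicts $u\in U$ and proves the claim.

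It follows that $N(U\cup Z)\subseteq\bag(D)\setminus U$. The vertices of $\bag(D)\setminus U$ are complete to $U$. They are also complete to $Y$, and hence to all children between the outermost paired ones. So $U\cup Z$ is a module. It has at least two vertices and misses $N(D)\ne\emptyset$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:mult}
If $G$ is prime, then each color is used on at most $2\ell^2$ pieces or on at most $2\ell^2(4\ell^4+1)^\ell$ vertices.
\end{lemma}

\begin{proof}
For pieces, use induction on the depth. Pieces of one color have parents of one color. If there are at most $\ell$ pieces of the parents' color, apply Lemma~\ref{lem:children}a). Otherwise one of these pieces contains no branching node and is not the root. By Lemma~\ref{lem:children}b) and stability, each of them has at most one child of the given color, and induction applies.

A color class of vertices meets the cores of pieces of only one color. So it suffices to bound its intersection $E$ with one core, $\core(D)$. Call $N(D')\cap E$ the \emph{trace} of a proper descendant $D'$ of $D$. A vertex of $E$ is adjacent to a vertex of $\core(D')$ exactly when it lies in this trace. Two vertices of $E$ lying in the same traces would form a module. Hence the traces distinguish all vertices of $E$.

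Suppose that $D$ has $k$ proper descendants of some color, where $1\le k\le2\ell^2$. By stability, their traces have a common size $a$, and every vertex of $E$ lies in the same number $b\le k$ of them. Thus $a=b|E|/k$. Over all colors, nonempty traces have at most $4\ell^4$ different sizes.

Root $T$ at $z(D)$. The trace of $D'$ consists of the vertices of $E$ whose subtrees contain the top node of $T_{D'}$. The traces are therefore covered by $\ell$ chains under inclusion, one for each path from the root to a leaf. Each chain has at most $4\ell^4$ nonempty members. A vertex of $E$ is determined by the smallest member containing it, if any, in each chain. So $|E|\le(4\ell^4+1)^\ell$.
\end{proof}

\subsection{The algorithm}

\begin{theorem}\label{thm:T}
An $n$-vertex chordal graph of leafage at most $\ell$, possibly colored, can be canonized in time $2^{\ell^{O(1)}}n^\omega$. In particular, this bound holds for isomorphism of $S_\ell$-graphs, and of $T$-graphs when $T$ has at most $\ell$ leaves.
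\end{theorem}

\begin{proof}
For a prime graph, pair each input color with the stable color and apply Theorem~\ref{thm:main}. By Lemma~\ref{lem:mult} the multiplicity is $\ell^{O(\ell)}$, so the time is $2^{\ell^{O(1)}}n^\omega$.

For a general graph, compute the modular decomposition in linear time~\cite{MS}. It is an isomorphism-invariant rooted tree whose leaves are the vertices. Each inner node has a quotient graph on its children, and these quotients determine the graph. Every quotient is complete, edgeless or prime. It is isomorphic to an induced subgraph, so its leafage is at most $\ell$. The quotients have at most $2n$ vertices in total.

Process the nodes by increasing height, assigning to each a type number. The type of a leaf is its color. At an inner node, color the quotient by the types of the children and canonize it. For a complete or edgeless quotient this only requires sorting. Then sort the forms obtained at this height, and give the distinct forms new type numbers in that order.

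By induction, the types are isomorphism-invariant. Order the children of each node as in its canonical form, and list the leaves from left to right. Nodes of the same type then give identical ordered graphs, so the resulting ordered graph is a canonical form. The total time is $2^{\ell^{O(1)}}n^\omega$.
\end{proof}

\section{Conclusions}

We have canonized graphs of multiplicity $d$ and posets of width $d$ in time $2^{(\log d)^{O(1)}}n^\omega$, and chordal graphs of leafage $\ell$ in time $2^{\ell^{O(1)}}n^\omega$. Sections~\ref{sec:red} and~\ref{sec:T} also show that isomorphism of posets of bounded width, of $S_d$-graphs and of $T$-graphs is Babai's original problem, up to a change of the parameter.

The question of~\cite{AH} about a combinatorial algorithm is informal. Corollary~\ref{cor:WL} answers it negatively for the Weisfeiler--Leman hierarchy. For other methods, Corollary~\ref{cor:lin} shows that any such algorithm must decide linear systems over $\mathbb F_2$.

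We do not prove that the exponent $\omega$ is optimal. A deterministic algorithm with a smaller exponent would beat fast Gaussian elimination on sparse systems. With randomization, however, sparse systems can be solved in nearly quadratic time~\cite{Wied}, and we leave open whether the same is true for bounded multiplicity. We also do not know whether the factor $2^{O(\log^4d)}$ in Lemma~\ref{lem:rebuild} can be made polynomial in $d$. Our results do not improve the bound for general graph isomorphism.

\end{document}
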